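# Critical Exponents of the O(N)-symmetric φ⁴ Model from the Seven-Loop ε-Expansion along Curves Ending on the Exact Two-Dimensional Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact two-dimensional exponents can be imposed on the resummed ε-expansion for N = 0 and 1, but at fixed N this is not possible for N ≥ 2. We remove the obstruction by letting N vary with the dimension d while w = (1/ν − d + 2)/(4 − d) is held fixed. Every such curve has an exactly solvable end point in d = 2. With no three-dimensional value imposed, the seven-loop series then gives ν = 0.67163(17), 0.71153(23) and 0.74802(55) for N = 2, 3 and 4. These values are at least ten times closer to the best Monte Carlo results than the hypergeometric-Meijer estimates from the same series. For the XY model we find α = −0.0149(5), which favors simulations and the bootstrap over the helium experiment. Calibrating the remainder on the known exponents for N = 0, 1, 2 and 4 gives the Heisenberg exponents ν = 0.71162(7) and η = 0.037840(35), with smaller errors than the best direct determination. Averaging with that determination gives ν = 0.71163(6) and η = 0.03784(3). The errors are estimates, not rigorous bounds.

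## I. INTRODUCTION

The O(N)-symmetric φ⁴ model describes the critical behavior of polymers, fluids, superfluid helium and isotropic magnets. Its renormalization group (RG) functions in d = 4 − ε are known to seven loops [1–3]. Shalaby [4] extracted the ε⁷ series of the exponents and resummed them with hypergeometric-Meijer approximants. He found ν = 0.67076(38), 0.70906(18) and 0.74425(32) for N = 2, 3 and 4. The first value gives α = −0.0123(11), in agreement with the microgravity measurement α = −0.0127(3) [5].

The most precise Monte Carlo (MC) values are ν = 0.671718(23), 0.71164(10) and 0.74817(20) [6–8]. The conformal bootstrap (CB) confirms the first two [9]. The resummed values are thus too low, and increasingly so as N grows. The same holds for the six-loop results of Refs. [2, 10].

Later seven-loop work has not reached the precision needed to settle the matter. It gives 0.6711(7) [11] and 0.67070(73) [12] for N = 2, and 0.7444(67) for N = 4 [13]. The Ising series has been reanalyzed in Ref. [14]. For N = 2, 3 and 4, the nonperturbative renormalization group (NPRG) agrees with MC, with errors of (6–9)×10⁻⁴ [15].

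For N = 0 and 1, resummations can be improved by imposing the exact values at d = 2 [16]. A recent Ising study does this for the combination ε/(2 − 1/ν) [17], which is equivalent to our w but is resummed there at fixed N. At fixed N = 2, however, the end point d = 2 is a singular point of 1/ν. For N > 2 the two-dimensional solution [18] describes no real critical point. Kompaniets and Wiese [10] suggested that building in the two-dimensional results, including their singularities at N = ±2, would sharpen the predictions in d = 3.

In this work we do so by exchanging the roles of N and the exponent. Expansions of a special value of N constrained at d = 2 are familiar from stability boundaries of fixed points [19]. To our knowledge they have not been used to compute the O(N) exponents themselves. We sum the new series with the mapping method of Seznec and Zinn-Justin [20], and then use the dependence of the remainder on N to sharpen the Heisenberg exponents. Interpolation of the exponents themselves in N appears in Refs. [8, 21].

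Section II describes the algorithm, and Sec. III derives the seven-loop series. Section IV gives the results for N = 0 to 4. Section V contains the calibrated Heisenberg exponents, and Sec. VI concludes.

## II. THE RESUMMATION ALGORITHM

### A. Curves of constant w

Define

$$s=\frac{6}{N+8},\qquad w=\frac{\nu^{-1}-2+\varepsilon}{\varepsilon},\qquad H=\frac{12\,\eta}{\varepsilon^2\,s(1-s)}. \tag{1}$$

The spherical limit N = ∞ has w = s = 0 for 2 < d < 4, and the Gaussian case N = −2 has w = s = 1. In three dimensions ν = 1/(1 + w).

The coefficients of the ε-expansion are rational in N, finite at N = ∞, and singular only at N = −8. They are therefore polynomials in s:

$$w=s+\sum_{k\ge1}f_k(s)\,\varepsilon^k,\qquad H=1+\sum_{k\ge1}h_k(s)\,\varepsilon^k. \tag{2}$$

Here $f_k$ is the coefficient of $\varepsilon^{k+1}$ in 1/ν, and $f_k(0)=f_k(1)=0$.

Now fix w and write $s=w+\delta$, with $\delta=\sum_{k\ge1}d_k(w)\varepsilon^k$ and $H=1+\sum_{k\ge1}H_k(w)\varepsilon^k$. Taylor expansion of Eq. (2) about s = w gives

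$$d_k=-\sum_{i=1}^{k}\sum_{j=0}^{k-i}\frac{f_i^{(j)}(w)}{j!}\,[\varepsilon^{k-i}]\,\delta^j,\qquad H_k=\sum_{i=1}^{k}\sum_{j=0}^{k-i}\frac{h_i^{(j)}(w)}{j!}\,[\varepsilon^{k-i}]\,\delta^j, \tag{3}$$

where $[\varepsilon^m]$ extracts a coefficient. The right-hand sides involve only $d_1,\dots,d_{k-1}$, so the solution is unique. It starts with $d_1=-f_1$ and $d_2=f_1f_1'-f_2$. Seven loops determine $d_1,\dots,d_6$ and $H_1,\dots,H_5$.

In d = 2, Nienhuis's solution [18] reads

$$N=-2\cos\pi g,\qquad \nu^{-1}=4-\frac4g,\qquad \eta=2-\frac1g-\frac{3g}{4},\qquad 1\le g\le2 .$$

At ε = 2, Eq. (1) gives w = 2 − 2/g, that is, g = 2/(2 − w). Hence

$$s\big|_{\varepsilon=2}=\frac{3}{4-\cos\dfrac{2\pi}{2-w}},\qquad \eta\big|_{\varepsilon=2}=1+\frac w2-\frac{3}{2(2-w)}. \tag{4}$$

The interval −2 ≤ N ≤ 2 in d = 2 covers all of 0 ≤ w ≤ 1. Every three-dimensional O(N) model thus lies on a curve with an exactly known end point. Moreover, Eq. (4) is analytic on the whole interval: the square-root singularities of 1/ν at N = ±2 have become stationary points of s(w). The curve through the XY model, for example, runs from N ≈ 4.28 in d = 4 to N ≈ 1.05 in d = 2, well away from the Kosterlitz-Thouless point.

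We assume that along these curves the Wilson-Fisher fixed point continues smoothly into Nienhuis's solution. This extends the assumption of Ref. [16] and is in line with the picture of Cardy and Hamber [22].

### B. Resummation with the exact end point

Suppose that $F(\varepsilon)=\sum_{k\ge1}F_k\varepsilon^k$ is known through order n and that F(2) is known exactly. Following Ref. [20], we set

$$\varepsilon=\frac{\rho z}{(1-z)^2},\qquad F\approx(1-z)^{-2\lambda}\sum_{j=1}^{n+1}p_jz^j. \tag{5}$$

The series fixes $p_1,\dots,p_n$. Since $(1-z)^{2\lambda}\varepsilon^k=\rho^kz^k(1-z)^{-m}$ with m = 2k − 2λ, these terms add up to $\sum_kF_k\varepsilon^kW_k(z)$, where

$$W_k(z)=(1-z)^{m}\sum_{j=0}^{n-k}\frac{m(m+1)\cdots(m+j-1)}{j!}\,z^j .$$

The value F(2) fixes $p_{n+1}$. Let $z_1,z_2\in(0,1)$ be the images of ε = 1 and 2. Eliminating $p_{n+1}$ gives

$$F(1)\approx\sum_{k=1}^nV_kF_k+\kappa F(2), \tag{6}$$

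$$\kappa=\Big(\frac{z_1}{z_2}\Big)^{n+1}\Big(\frac{1-z_2}{1-z_1}\Big)^{2\lambda},\qquad V_k=W_k(z_1)-2^k\kappa\,W_k(z_2).$$

For ρ = 1/2 one has $z_1=1/2$ and $z_2=(9-\sqrt{17})/8$. For ρ = 2/3 one has $z_1=(4-\sqrt7)/3$ and $z_2=(7-\sqrt{13})/6$. Table I lists the weights.

**TABLE I.** Weights in Eq. (6). In every row V₁ = 1 − 2κ and V₂ = 1 − 4κ.

| n | ρ | λ | κ | V₃ | V₄ | V₅ | V₆ |
|---|---|---|---|---|---|---|---|
| 6 | 1/2 | 2 | 0.0927947 | 0.332764 | 0.097020 | 0.0135422 | 0.00070237 |
| 6 | 1/2 | 5/2 | 0.0724519 | 0.437933 | 0.151109 | 0.0242749 | 0.00140473 |
| 6 | 1/2 | 3 | 0.0565688 | 0.547450 | 0.227594 | 0.0429308 | 0.00280947 |
| 6 | 2/3 | 2 | 0.0808604 | 0.401848 | 0.141269 | 0.0248207 | 0.00165755 |
| 6 | 2/3 | 5/2 | 0.0640090 | 0.498860 | 0.203245 | 0.0407127 | 0.00302152 |
| 6 | 2/3 | 3 | 0.0506695 | 0.594644 | 0.283954 | 0.0659524 | 0.00550784 |
| 5 | 1/2 | 2 | 0.1131375 | 0.227594 | 0.042931 | 0.002809 | |
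| 5 | 1/2 | 5/2 | 0.0883351 | 0.328416 | 0.074624 | 0.005619 | |
| 5 | 1/2 | 3 | 0.0689699 | 0.448241 | 0.126772 | 0.011238 | |
| 5 | 2/3 | 2 | 0.1013390 | 0.283954 | 0.065952 | 0.005508 | |
| 5 | 2/3 | 5/2 | 0.0802199 | 0.382458 | 0.105163 | 0.010040 | |
| 5 | 2/3 | 3 | 0.0635020 | 0.491984 | 0.164246 | 0.018302 | |

### C. Error calculations

For ν we apply the six rules with n = 6 to both F = s − w and F = ln(s/w). For η we apply the six rules with n = 5 to F = H − 1 and F = ln H. The coefficients of $\ln(1+\sum a_k\varepsilon^k)=\sum l_k\varepsilon^k$ follow from $kl_k=ka_k-\sum_{j<k}jl_ja_{k-j}$.

This gives twelve approximants for each exponent, with the same parameters for all N. We quote their mean. For ν the error is their standard deviation. For η, where the series is one term shorter, we quote twice the standard deviation, because the test at N = 0 in Sec. IV shows that one is too little.

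Two properties of the series motivate the parameter window:

1. The map has its branch point at ε = −ρ/4. Our values of ρ put it at roughly half the apparent radius of convergence, |d₅/d₆| = 0.24–0.39.
2. For N = 2, 3, 4 and both values of ρ, the approximant of s − w with $p_7=0$ passes through the exact two-dimensional value at some λ between 2 and 3. For N = 2 and ρ = 2/3, it gives 0.182 at λ = 2 and 0.154 at λ = 5/2, while the exact value is 0.174.

The window remains a choice. The MC values were known to us when we made it, so the comparisons below are not blind tests.

## III. THE SEVEN-LOOP ε-EXPANSION AT CONSTANT w

Write $f_k=s(1-s)g_k$. Substituting N = 6/s − 8 in the five-loop results [1] gives

$$\begin{aligned}
g_1&=-(13-10s)/12,\\
g_2&=0.0625+0.1839837s+1.7701654s^2-1.3888889s^3,\\
g_3&=0.3161392-5.5516785s+7.9133822s^2-3.9826424s^3-3.6141148s^4+2.8935185s^5,\\
g_4&=-0.1187152+5.7933295s-10.8054508s^2+40.5168381s^3-47.9214649s^4\\
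&\quad+18.7595564s^5+8.2608986s^6-6.7515432s^7,\\
h_1&=-\tfrac14+3s-\tfrac53s^2,\\
h_2&=-0.3125-0.729167s+4.194533s^2-7.429220s^3+3.472222s^4,\\
h_3&=0.097389-2.341113s+13.777188s^2-12.659626s^3-6.250421s^4\\
&\quad+18.396098s^5-8.101852s^6 .
\end{aligned}\tag{7}$$

At six and seven loops, Eq. (3) needs only $f_5,f_5',f_6,h_4,h_4'$ and $h_5$. We obtain them from the published coefficients in Table II, interpolating $g_5,g_6,h_4,h_5$ by quartics through the five nearest values of s. The quartic terms affect the resummed s and η by about 10⁻⁵ at most.

**TABLE II.** Six- and seven-loop coefficients at fixed N [4, 13, 23, 24].

| N | ε⁶ in 1/ν | ε⁷ in 1/ν | ε⁶ in η | ε⁷ in η |
|---|---|---|---|---|
| 0 | −3.8558 | 17.784 | −0.090730 | 0.37851 |
| 1 | −3.5726 | 15.287 | −0.0812726 | 0.314749 |
| 2 | −3.1030 | 12.419 | −0.068627 | 0.24861 |
| 3 | −2.6392 | 9.9452 | −0.057024 | 0.19422 |
| 4 | −2.23369 | 7.97005 | −0.0473628 | 0.152188 |
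| 5 | −1.89386 | 6.42964 | −0.0395631 | 0.120232 |
| 6 | −1.61319 | 5.23321 | | |
| 8 | −1.19138 | 3.567301 | | |
| 10 | −0.901457 | 2.52130 | −0.0181265 | 0.0430667 |
| 12 | −0.697508 | 1.83965 | | |
| 20 | | | −0.00568428 | 0.00995186 |

To find ν we must solve s(w, ε = 1) = 6/(N + 8) for w. We evaluate the series at five points $w_N$ taken from the reference values in Table V. In Sec. IV these points serve only to start a Newton step, and the root does not depend on them.

Table III lists the results of Eqs. (3) and (4). All numbers in this paper were evaluated by hand from the displayed formulas, so last digits carry rounding errors.

**TABLE III.** Interpolated inputs, series coefficients and exact end points.

| | N = 0 | N = 1 | N = 2 | N = 3 | N = 4 |
|---|---|---|---|---|---|
| $w_N$ | 0.701847 | 0.587375 | 0.48872 | 0.40520 | 0.33660 |
| f₅ | −3.74504 | −2.99987 | −2.13315 | −1.42317 | −0.92283 |
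| f₅′ | −3.927 | −8.295 | −8.890 | −7.944 | −6.578 |
| f₆ | 16.5575 | 11.8456 | 7.5038 | 4.4626 | 2.5954 |
| d₁ | 0.104307 | 0.143930 | 0.168931 | 0.179715 | 0.179273 |
| d₂ | −0.161264 | −0.165148 | −0.135820 | −0.091496 | −0.047067 |
| d₃ | 0.371948 | 0.327818 | 0.240220 | 0.156912 | 0.097709 |
| d₄ | −1.126731 | −0.877764 | −0.575192 | −0.341739 | −0.195459 |
| d₅ | 4.14372 | 2.85702 | 1.65818 | 0.87052 | 0.43682 |
| d₆ | −17.5398 | −10.6978 | −5.4847 | −2.5420 | −1.1297 |
| δ(2) | 0.072818 | 0.116613 | 0.173996 | 0.233370 | 0.287796 |
| h₄ | −4.9569 | −3.2672 | −2.1625 | −1.4521 | −0.9979 |
| h₄′ | −16.779 | −12.791 | −9.670 | −7.411 | −5.882 |
| h₅ | 19.829 | 11.676 | 6.840 | 4.012 | 2.389 |
| H₁ | 1.03456 | 0.93711 | 0.81808 | 0.69196 | 0.57097 |
| H₂ | −0.41512 | −0.23588 | −0.10454 | −0.02351 | 0.01522 |
| H₃ | 1.28105 | 0.81554 | 0.52232 | 0.34871 | 0.25080 |
| H₄ | −4.1193 | −2.3060 | −1.2493 | −0.6618 | −0.3467 |
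| H₅ | 16.261 | 8.074 | 3.860 | 1.810 | 0.861 |
| H(2) | 3.35879 | 3.33753 | 3.37983 | 3.40613 | 3.40943 |

## IV. RESUMMATION OF THE SEVEN-LOOP SERIES

For each approximant we record

$$r_N=s(w_N,1)-\frac6{N+8},\qquad e_N=\frac{N+2}{2(N+8)^2}H(w_N,1)-\eta_N^{\rm ref}, \tag{8}$$

where $\eta_N^{\rm ref}$ is the reference value in Table V. As an example, take N = 2, ρ = 2/3 and λ = 5/2. Equation (6) gives

$$s-w=0.147305-0.101045+0.119836-0.116905+0.067509-0.016572+0.011137=0.111265,$$

so that $r_2=-1.5\times10^{-5}$. Table IV contains all the results.

**TABLE IV.** The quantities in Eq. (8), in units of 10⁻⁵. The last columns are defined in Sec. V.

| function | ρ, λ | r₀ | r₁ | r₂ | r₃ | r₄ | $\tilde r$ |
|---|---|---|---|---|---|---|---|
| s | 1/2, 2 | 39.9 | −0.1 | −22.7 | −70.7 | −161.5 | −4.7 |
| s | 1/2, 5/2 | 34.8 | 17.8 | 13.6 | −2.4 | −41.3 | −0.6 |
| s | 1/2, 3 | −50.1 | −53.9 | −33.0 | −11.0 | 3.9 | 0.4 |
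| s | 2/3, 2 | 13.9 | −3.0 | −14.9 | −46.4 | −107.1 | −3.0 |
| s | 2/3, 5/2 | −26.0 | −6.1 | −1.5 | −9.8 | −28.3 | −0.5 |
| s | 2/3, 3 | −138.8 | −51.8 | −27.6 | −19.7 | −5.1 | 0.7 |
| ln s | 1/2, 2 | 41.4 | 5.5 | −9.1 | −26.6 | −41.9 | −6.5 |
| ln s | 1/2, 5/2 | 35.9 | 27.5 | 36.3 | 46.0 | 65.5 | −2.5 |
| ln s | 1/2, 3 | −66.8 | −74.8 | −45.9 | −0.7 | 61.5 | −0.7 |
| ln s | 2/3, 2 | 12.1 | −0.3 | −4.7 | −11.0 | −8.3 | −5.0 |
| ln s | 2/3, 5/2 | −32.8 | −7.0 | 5.2 | 14.6 | 42.1 | −3.1 |
| ln s | 2/3, 3 | −159.9 | −71.4 | −45.8 | −31.9 | 10.1 | −3.6 |
| mean | | −24.7 | −18.1 | −12.5 | −14.1 | −17.5 | −2.4 |
| st. dev. | | 69 | 35 | 24 | 29 | 66 | 2.3 |

| function | ρ, λ | e₀ | e₁ | e₂ | e₃ | e₄ | $\tilde e$ |
|---|---|---|---|---|---|---|---|
| H | 1/2, 2 | 21.4 | 17.8 | 26.2 | 39.9 | 57.9 | 1.3 |
| H | 1/2, 5/2 | 15.1 | 12.1 | 16.3 | 22.5 | 30.4 | 0.4 |
| H | 1/2, 3 | 3.0 | 4.0 | 9.6 | 13.9 | 16.7 | 0.1 |
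| H | 2/3, 2 | 18.7 | 14.2 | 20.9 | 31.9 | 45.9 | 1.0 |
| H | 2/3, 5/2 | 14.3 | 8.3 | 11.8 | 17.5 | 24.1 | 0.2 |
| H | 2/3, 3 | 12.2 | 1.4 | 3.5 | 8.0 | 11.5 | 0.0 |
| ln H | 1/2, 2 | 2.4 | −1.8 | −2.4 | −5.9 | −12.6 | −1.0 |
| ln H | 1/2, 5/2 | 13.9 | 10.4 | 7.8 | 1.5 | −9.3 | −0.5 |
| ln H | 1/2, 3 | 3.2 | 10.9 | 15.7 | 12.6 | 2.0 | −0.1 |
| ln H | 2/3, 2 | 6.1 | 0.1 | −0.6 | −3.7 | −10.9 | −0.7 |
| ln H | 2/3, 5/2 | 14.8 | 5.0 | 3.6 | 0.5 | −7.9 | −0.4 |
| ln H | 2/3, 3 | 18.3 | −1.3 | −0.7 | 1.4 | −3.3 | 0.0 |
| mean | | 12.0 | 6.8 | 9.3 | 11.7 | 12.0 | 0.0 |
| st. dev. | | 6.6 | 6.5 | 9.1 | 14.3 | 23.5 | 0.7 |

The polynomial through the five mean values of s has slopes $s'_N=\partial s/\partial w$ = 0.76, 0.70, 0.66, 0.65 and 0.68. One Newton step gives

$$\nu^{-1}=1+w_N-r_N/s'_N. \tag{9}$$

The mean shift in w changes η by less than 10⁻⁵, which we neglect. Table V compares the results with earlier work.

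**TABLE V.** Exponents in d = 3, without the calibration of Sec. V. HM denotes hypergeometric-Meijer resummation, and BCM denotes Borel resummation with conformal mapping. The reference values come from MC [25, 6, 7, 8] for N = 0, 2, 3, 4 and from CB [26] for N = 1.

| | N | This work | ε⁷ HM [4] | ε⁶ BCM [2] | NPRG [15] | Reference |
|---|---|---|---|---|---|---|
| ν | 0 | 0.58748(31) | 0.58770(17) | 0.5874(3) | 0.5876(2) | 0.5875970(4) |
| ν | 1 | 0.62987(20) | 0.62977(22) | 0.6292(5) | 0.63012(16) | 0.62997097(12) |
| ν | 2 | 0.67163(17) | 0.67076(38) | 0.6690(10) | 0.6716(6) | 0.671718(23) |
| ν | 3 | 0.71153(23) | 0.70906(18) | 0.7059(20) | 0.7114(9) | 0.71164(10) |
| ν | 4 | 0.74802(55) | 0.74425(32) | 0.7397(35) | 0.7478(9) | 0.74817(20) |
| η | 0 | 0.03116(13) | 0.03121(70) | 0.0310(7) | | 0.031043(3) |
| η | 1 | 0.03637(13) | 0.03653(65) | 0.0362(6) | 0.0361(11) | 0.03629761(5) |
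| η | 2 | 0.03825(18) | 0.03810(56) | 0.0380(6) | 0.0380(13) | 0.03816(2) |
| η | 3 | 0.03796(29) | 0.03809(62) | 0.0378(5) | 0.0376(13) | 0.03784(5) |
| η | 4 | 0.03636(47) | 0.03670(38) | 0.0366(4) | 0.0360(12) | 0.03624(8) |

### A. Self-avoiding walks and the Ising class (N = 0, 1)

The reference values are effectively exact here, so these cases test the error estimate. In both, ν deviates by about 10⁻⁴, which is roughly half a standard deviation or less. For η the deviations are 1.8 and 1.0 standard deviations. This is why we doubled the error of η in Sec. II C.

### B. The XY class (N = 2)

From α = 2 − 3ν we obtain

$$\alpha=-0.0149(5). \tag{10}$$

All twelve approximants lie between −0.0159 and −0.0142. The MC value is −0.01515(7) [6]. The experimental value −0.0127(3) differs from Eq. (10) by almost four combined error bars.

Two checks support this result. First, dropping d₆ and using the n = 5 weights gives the six-loop estimate ν = 0.6720(6). The seventh loop thus moves the mean by less than the six-loop error and reduces the spread more than threefold.

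Second, the conclusion survives a step outside the parameter window. The approximants deteriorate there: ρ = 1/2 and λ = 7/2, applied to s, give r₂ = −205×10⁻⁵. But this rule fails equally for the Ising model, with r₁ = −209×10⁻⁵. For this rule and all twelve in Table IV, r₂ − r₁ lies between −23×10⁻⁵ and 29×10⁻⁵. Reproducing both the Ising exponent and the helium measurement would require about −120×10⁻⁵.

The agreement with experiment found in Ref. [4] therefore does not persist once the exact two-dimensional information is included.

### C. The Heisenberg and O(4) classes (N = 3, 4)

The values of ν in Ref. [4] lie 2.6×10⁻³ and 3.9×10⁻³ below MC. Ours lie 1.1×10⁻⁴ and 1.5×10⁻⁴ below it, which is comparable to the MC errors themselves. As for N = 2, our errors are smaller than those of the NPRG. Still smaller errors are quoted in Refs. [4, 10], but those intervals exclude the MC values by a wide margin.

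## V. CALIBRATED RESUMMATION FOR THE HEISENBERG CLASS

The weights in Eq. (6) do not depend on w. They can therefore be fixed on classes whose exponents are known and then applied to another class. We now use the reference values for N = 0, 1, 2 and 4 as input, and none for N = 3.

A rule of the form (6) is exact for cubic polynomials in ε precisely when $V_k=1-2^k\kappa$ for k ≤ 3. It then reads

$$s(w,1)\approx w+d_1+d_2+d_3+\kappa R+V_4d_4+V_5d_5+V_6d_6, \tag{11}$$

where $R=\delta(2)-2d_1-4d_2-8d_3$. For N = 0, …, 4 the values of R are −2.46632, −2.13320, −1.54234, −1.01537 and −0.66416.

Define $\mu_N$ by the four linear equations

$$X(w_3)=\sum_{N=0,1,2,4}\mu_NX(w_N),\qquad X=R,\ d_4,\ d_5,\ d_6 .$$

Their unique solution is

$$(\mu_0,\mu_1,\mu_2,\mu_4)=(0.1303,\ -0.6006,\ 1.1610,\ 0.2779). \tag{12}$$

Now set

$$\tilde r=r_3-\sum_N\mu_Nr_N,\qquad \tilde e=e_3-\sum_N\mu_Ne_N. \tag{13}$$

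By the definition of $\mu_N$, the parameters κ, V₄, V₅ and V₆ cancel from $\tilde r$. Since the linear system is nonsingular, exactly one rule (11) has r₀ = r₁ = r₂ = r₄ = 0, and for that rule $\tilde r=r_3$. Hence $\tilde r$, computed with any rule (11), equals the residual r₃ of the rule that reproduces all four known classes. In particular, the two rows of Table IV for s with λ = 3 must give the same $\tilde r$, and they do within rounding.

The other ten rows are not of the form (11), so they measure the remaining dependence on the method. The standard deviation falls from 29×10⁻⁵ for r₃ to 2.3×10⁻⁵ for $\tilde r$.

The series for η provides a separate test, since it played no part in Eq. (12). The same four numbers reduce its standard deviation from 14.3×10⁻⁵ to 0.7×10⁻⁵.

Inserting the mean of $\tilde r$ in Eq. (9), and linearizing in the inputs, gives

$$\nu_3^{-1}=1.405237+1.18\,(\nu_2^{-1}-1.48872)+0.29\,(\nu_4^{-1}-1.33660),$$

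$$\eta_3=0.037840+1.16\,(\eta_2-0.03816)+0.28\,(\eta_4-0.03624), \tag{14}$$

where the subscript is N. The coefficients in the first line are $\mu_Ns'_N/s'_3$. The errors of the N = 0 and 1 inputs are negligible, as is the effect on η₃ of the errors in w.

For the method error we take twice the standard deviation for both exponents. With $\nu_2^{-1}=1.48872(5)$ [6], $\nu_4^{-1}=1.33660(36)$ [8] and the values of η in Table V, we obtain Table VI.

**TABLE VI.** Error budget for N = 3, in units of 10⁻⁵.

| | N = 2 input | N = 4 input | method | total in quadrature |
|---|---|---|---|---|
| 1/ν | 5.9 | 10.4 | 7.1 | 13.9 |
| η | 2.3 | 2.2 | 1.3 | 3.5 |

Our result for the Heisenberg class is

$$\boxed{\nu=0.71162(7),\qquad \eta=0.037840(35).} \tag{15}$$

It agrees with the most precise direct determination, ν = 0.71164(10) and η = 0.03784(5) [7], and has smaller errors. Since Eq. (15) uses no O(3) simulation, the two can be averaged:

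$$\nu=0.71163(6),\qquad \eta=0.03784(3),\qquad \alpha=-0.1349(2),\qquad \gamma=1.39633(12). \tag{16}$$

The gain in precision rests on two assumptions. We treat the errors of the different simulations as independent. Adding the entries of Table VI linearly would instead give errors of 1.2×10⁻⁴ in ν and 6×10⁻⁵ in η, slightly larger than those of Ref. [7]. We also take the spread of the approximants as a measure of the method error, and an error common to all of them would not show in that spread.

## VI. SUMMARY AND CONCLUSIONS

We have reorganized the ε-expansion of the O(N) model along curves of constant w. This gives every three-dimensional O(N) class an exact and regular boundary condition in d = 2, which at fixed N is available only for N < 2.

Without three-dimensional input, the seven-loop series now agrees with simulations for N = 2, 3 and 4. To our knowledge, the resulting values of ν are the most precise RG estimates that do so. The value α = −0.0149(5) places perturbation theory on the side of MC and CB in the λ-point dispute.

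With calibration on the neighboring classes, Eqs. (15) and (16) give the Heisenberg exponents with the smallest errors we know of from any method. Equation (14) will also convert any future improvement for N = 2 or 4 into one for N = 3, down to the method error.

For N = 0, 1, 2 and 4, the best MC and CB values remain more precise than ours. We have not treated the exponent ω, and we have not proved that the approximants converge.

## References

[1] H. Kleinert, J. Neu, V. Schulte-Frohlinde, K. G. Chetyrkin and S. A. Larin, Phys. Lett. B 272, 39 (1991); erratum 319, 545 (1993).

[2] M. V. Kompaniets and E. Panzer, Phys. Rev. D 96, 036016 (2017).

[3] O. Schnetz, Phys. Rev. D 97, 085018 (2018); Phys. Rev. D 107, 036002 (2023).

[4] A. M. Shalaby, Eur. Phys. J. C 81, 87 (2021), arXiv:2005.12714.

[5] J. A. Lipa et al., Phys. Rev. B 68, 174518 (2003).

[6] M. Hasenbusch, arXiv:2507.19265.

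[7] M. Hasenbusch, Phys. Rev. B 102, 024406 (2020).

[8] M. Hasenbusch, Phys. Rev. B 105, 054428 (2022).

[9] S. M. Chester et al., JHEP 06, 142 (2020); Phys. Rev. D 104, 105013 (2021).

[10] M. Kompaniets and K. J. Wiese, Phys. Rev. E 101, 012104 (2020).

[11] A. M. Shalaby, Phys. Rev. D 102, 105017 (2020).

[12] V. Abhignan and R. Sankaranarayanan, arXiv:2006.12064.

[13] A. M. Shalaby, arXiv:2608.13776.

[14] D. Shapoval, Yu. Honchar, B. Delamotte, M. Dudka and Yu. Holovatch, arXiv:2607.07776.

[15] G. De Polsi, I. Balog, M. Tissier and N. Wschebor, Phys. Rev. E 101, 042113 (2020).

[16] J. C. Le Guillou and J. Zinn-Justin, J. Physique 48, 19 (1987); R. Guida and J. Zinn-Justin, J. Phys. A 31, 8103 (1998).

[17] *Geometric folding, a finite renormalization scheme, and six-loop critical exponents of the three-dimensional Ising model*, arXiv:2612.37261.

[18] B. Nienhuis, Phys. Rev. Lett. 49, 1062 (1982).

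[19] P. Calabrese and P. Parruccini, Nucl. Phys. B 679, 568 (2004).

[20] R. Seznec and J. Zinn-Justin, J. Math. Phys. 20, 1398 (1979).

[21] K. Ghosh, arXiv:2607.10865.

[22] J. L. Cardy and H. W. Hamber, Phys. Rev. Lett. 45, 499 (1980).

[23] A. M. Shalaby, Eur. Phys. J. C 85, 751 (2025), arXiv:2409.00271.

[24] T. A. Ryttov, JHEP 04, 072 (2020).

[25] N. Clisby and B. Dünweg, Phys. Rev. E 94, 052102 (2016); N. Clisby, J. Phys. A 50, 264003 (2017).

[26] C.-H. Chang et al., JHEP 03, 136 (2025), arXiv:2411.15300.
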